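\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\tr}{{\rm tr}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inverse scattering in the energy class]{Inverse potential scattering for the polyharmonic wave equation at a single wavenumber: uniqueness in the energy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the polyharmonic wave equation of order $2n\ge4$ whose potential is a complex-valued distribution with compact support. In two and three dimensions, we prove that the near-field data of point sources at one wavenumber determine every potential in $H^{-n}$. This is exactly the class for which the energy form of the equation is bounded. In every dimension $d\ge3$, we also prove uniqueness for first order perturbations at every smoothness index above $-n$, the threshold conjectured by Brown and Gauthier. For a microlocally isotropic Gaussian potential of order $-m$ with $m>d-2n$, $d=2,3$, the direct problem at any given wavenumber is almost surely well posed, and the data of a single realization determine the realization itself.
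\end{abstract}

\maketitle

\section{Introduction}

Polyharmonic operators describe the bending of plates and other elastic structures. Their coefficients are often singular. Point masses and stiffening ribs give rise to measures, and a disordered microstructure is commonly modeled by a random field whose realizations are distributions. It is therefore natural to ask how rough a potential may be if it is still to be determined by the waves that it scatters.

In this paper, we study the equation
\begin{equation}\label{eq:model}
(-\Delta)^nu-k^2u+\rho u=0\quad\text{in }\R^d,
\end{equation}
where $n\ge2$ is an integer, the wavenumber $k>0$ is fixed, and $\rho$ is a complex-valued distribution supported in a ball. Point sources are placed in one open set outside the ball, and the scattered fields are recorded in another. Both sets may be arbitrarily small. Solutions are taken in the energy space $H^n_{\rm loc}$. For $d=2,3$, the weak form of \eqref{eq:model} is bounded on this space if and only if $\rho\in H^{-n}$.

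Inverse scattering for generalized microlocally isotropic Gaussian (GMIG) potentials was studied in \cite{LPS,CHL} for the Schr\"odinger equation and in \cite{LW} for the biharmonic equation. Li, Li, Wang and Yang \cite{LLWY} treated \eqref{eq:model} for $d=2,3$ and a complex-valued GMIG potential of order $-m$. They solved the direct problem for $m>d-2n+1$ and large $k$. For $m>(4d-4n+2)/3$, they recovered the strengths of the covariance and relation operators from high-frequency averages of backscattered far fields. They asked about well-posedness at an arbitrary wavenumber, and suggested that near-field data of point sources might allow rougher potentials. All of these works recover statistics of $\rho$ rather than $\rho$ itself.

The recovery of $\rho$ at a fixed wavenumber is a version of Calder\'on's problem, and rests on the exponentially growing solutions of Sylvester and Uhlmann \cite{SU}. For polyharmonic operators with $d\ge3$, first order perturbations were treated in \cite{KLU} and unbounded potentials in \cite{KU}. Assylbekov and Iyer \cite{AI} allowed potentials in $W^{-s,p}$ with $s<n/2$. The best result for distributions that we know is due to Brown and Gauthier \cite{BG}. They proved uniqueness for a potential in $W^{-s,p}$ and a first order coefficient in $W^{1-s,p}$ when
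\begin{equation}\label{eq:BG}
s<\frac n2+1,\qquad s+\frac dp<n,\qquad p\ge2.
\end{equation}
They conjectured that the correct cutoff for the smoothness index is $-n$, which their theorem approaches only for $n=2$. In the plane, the quadratic phases of Bukhgeim \cite{Bu} were applied in \cite{BKP} to polyharmonic operators whose coefficients are functions. For second order equations, the recent low regularity results include \cite{CJLT,Hol} for $d\ge3$ and \cite{CW,Fe} for $d=2$.

The present work makes three contributions. First, for $d=2,3$ and every $n\ge2$, the near-field data at one wavenumber determine every $\rho\in H^{-n}$ (Theorem \ref{tm:main}). Thus the inverse problem needs no regularity beyond what is needed to write down the energy form. Second, for every $d\ge3$, the first condition in \eqref{eq:BG} can be dropped (Corollary \ref{cor:boundary}), which gives the range conjectured by Brown and Gauthier. Third, for the random potentials of \cite{LLWY} in the larger range $m>d-2n$, the direct problem at any given wavenumber is almost surely well posed, and the data determine the whole realization (Corollary \ref{cor:random}). The measurements differ from those in \cite{LLWY}: we use only one wavenumber, but sources and receivers vary independently.

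The obstacle is the following. When two solutions growing at the rate $\tau$ are inserted into the usual integral identity, the averaging method of Haberman and Tataru \cite{HT} bounds the error by roughly $\tau^{2s-n-2}$. This tends to zero only if $s<n/2+1$. However, the error is linear in the difference $w$ of the two potentials. We apply the identity to all solutions with a given exponential weight at once, and measure the resulting bilinear form in the Hilbert--Schmidt norm. After averaging over the weight, the leading term and the error are expressed by the same truncated Sobolev norm of $w$, and the error carries a small factor. It can then be absorbed, even though it is not known in advance to be small. In the plane, we construct solutions from a system in which no derivative falls on the exponentials. Linear phases first show that $\widehat w$ vanishes at infinity, and quadratic phases then show that $w=0$.

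Several ingredients come from earlier work. The weighted spaces are variants of those in \cite{HT,BG}, averaging over all directions appears in \cite{NS,Ha}, and the periodic right inverse is due to H\"ahner \cite{Hah}. Averaged trace norms were used by Chen, Jiang, Liu and Tao \cite{CJLT} for $W^{1,d}$ conductivities. Our planar system is in the spirit of the first order systems in \cite{BU,Bu}. Improving the regularity of $w$ first, and then averaging over the critical point of the phase, is the plan followed for $L^p$ Schr\"odinger potentials in \cite{BTW}.

We write $\widehat g(\xi)=\int g(x)e^{-\ii x\cdot\xi}dx$, $\langle\xi\rangle=1+|\xi|$, and $\|g\|_{H^t}=\|\langle\xi\rangle^t\widehat g\|_{L^2}$. The H\"older--Zygmund space $B^t_{\infty,\infty}(\R^d)$ is denoted by $C^t$, and $B_r=\{|x|<r\}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. A bilinear form on a Hilbert space is identified with an operator into the dual space, and its operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_\tr$. Constants implied by $\lesssim$ and $\approx$ may depend on $d,n,k$ and the coefficients, but not on the exponential weights.

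Section \ref{sec:pre} introduces the classes of potentials and two auxiliary estimates. Section \ref{sec:direct} treats the direct problem and derives an integral identity from the data. The uniqueness results are proved in section \ref{sec:inverse}, and section \ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

After a dilation, we may assume that all coefficients have compact support in $B_1$. Throughout the paper, $\chi\in C_0^\infty(B_3)$ is a fixed real radial function equal to one on $B_2$, and $L_0=(-\Delta)^n-k^2$.

\subsection{Rough potentials}

To include first order terms, we associate with a potential $\rho$ and a vector field $A$ the form
\begin{equation}\label{eq:Q}
Q(u,v)=\langle Qu,v\rangle=\langle\rho,uv\rangle+\langle A,v\nabla u-u\nabla v\rangle.
\end{equation}
Thus $Q=2A\cdot\nabla+\operatorname{div}A+\rho$ is a general first order operator. Its transpose $Q^t$ is obtained by changing the sign of $A$.

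\begin{assumption}\label{as:rho}
The complex-valued distributions $\rho$ and $A$ have compact support in $B_1$, $n\ge2$, and one of the following holds:
\begin{itemize}
\item[(I)] $d\in\{2,3\}$, $A=0$, and $\rho\in H^{-n}$;
\item[(II)] $d\ge3$, $A\in C^{1-s}$, and $\rho\in C^{-s}$ for some $s<n$.
\end{itemize}
\end{assumption}

When two perturbations are compared, they are assumed to belong to the same case. In case (II), we fix $t$ with $\max\{s,n-1\}<t<n$ and put $\delta=n-t\in(0,1)$.

\begin{lemma}\label{lm:product}
In case (I), multiplication by any $g\in H^{-n}$ is a Hilbert--Schmidt operator from $H^n$ to $H^{-n}$, with norm at most $C\|g\|_{H^{-n}}$. In case (II),
\begin{align*}
|Q(u,v)|&\lesssim\|u\|_{H^t}\|v\|_{L^2}+\|u\|_{L^2}\|v\|_{H^t},\\
|\langle A,uv\rangle|&\lesssim\|u\|_{H^{t-1}}\|v\|_{L^2}+\|u\|_{L^2}\|v\|_{H^{t-1}}.
\end{align*}
In both cases, $Q:H^n\to H^{-n}$ is compact.
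\end{lemma}

\begin{proof}
We use the elementary inequality
\begin{equation}\label{eq:conv}
\int_{\R^l}\langle\eta\rangle^{-\beta}\langle\xi-\eta\rangle^{-\beta'}d\eta\lesssim\langle\xi\rangle^{-\beta'},\qquad \beta>l,\quad0\le\beta'\le\beta,
\end{equation}
which follows by treating separately the region $|\xi-\eta|<|\xi|/2$. In case (I), the operator is unitarily equivalent to a multiple of the integral operator with kernel $\langle\xi\rangle^{-n}\widehat g(\xi-\eta)\langle\eta\rangle^{-n}$. Since $2n>d$, the claim follows from \eqref{eq:conv}.

For case (II), let $\Delta_j$ be the Littlewood--Paley projections. For large $j$, only the interactions in which one factor has frequency $\gtrsim2^j$ contribute to $\Delta_j(uv)$. Hence, for $r\ge0$,
\[
\|\Delta_j(uv)\|_{L^1}\lesssim2^{-jr}\big(\|u\|_{H^r}\|v\|_{L^2}+\|u\|_{L^2}\|v\|_{H^r}\big).
\]
Summing over $j$ shows that the expression in parentheses controls $\langle g,uv\rangle$ whenever $g\in C^{-\sigma}$ and $\sigma<r$. We apply this to $\rho$ with $r=t$ and to $A$ with $r=t-1$. The mixed terms are bounded by interpolation:
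\[
\|u\|_{H^1}\|v\|_{H^{t-1}}\lesssim(\|u\|_{H^t}\|v\|_{L^2})^{1/t}(\|u\|_{L^2}\|v\|_{H^t})^{1-1/t}.
\]
Compactness follows from $t<n$ and the compact support of the coefficients.
\end{proof}

\begin{remark}\label{rk:optimal}
Suppose that $\rho$ has compact support in $B_1$ and that $\langle\rho,uv\rangle$ is bounded on $H^n\times H^n$. Taking $v=\chi$ gives $\rho\in H^{-n}$. So case (I) contains every potential in dimensions two and three for which the energy form is bounded.
\end{remark}

\subsection{Two auxiliary estimates}

The first estimate is used to absorb error terms.

\begin{lemma}\label{lm:iterate}
Let $\alpha\ge0$ be a function of at most polynomial growth, and let $\gamma\ge0$. Suppose that
\[
\alpha(T)\le\epsilon(T)\big(\alpha(32T)+T^\gamma\big)
\]
for large $T$, where $\epsilon(T)\to0$. Then $\alpha(T)=o(T^\gamma)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
With $\epsilon_0=\sup_{T'\ge T}\epsilon(T')$, iteration gives
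\[
\alpha(T)\le\epsilon_0^j\alpha(32^jT)+\epsilon_0T^\gamma\sum_{i<j}(32^\gamma\epsilon_0)^i.
\]
If $T$ is large, letting $j\to\infty$ yields $\alpha(T)\le2\epsilon_0T^\gamma$.
\end{proof}

The second estimate concerns spheres of codimension two. For $d\ge3$, $e\in\mathbb S^{d-1}$ and $\tau\ge1$, define
\[
\Sigma=\{\xi:\xi\cdot e=0,\ |\xi|=\tau\},\qquad\mu(\xi)=1+\dist(\xi,\Sigma).
\]
We write $\Av_\tau$ for the average over $\tau\in[T,2T]$, where $T\ge1$, and $\Av_e$ for the average over $\mathbb S^{d-1}$.

\begin{lemma}\label{lm:J}
Let $\beta>2$ and $1<\beta'\le\beta$. The function
\[
J_{\beta,\beta'}(\xi)=\int_{|\eta|\le4\tau,\ |\xi-\eta|\le4\tau}\mu(\eta)^{-\beta}\mu(\xi-\eta)^{-\beta'}d\eta
\]
vanishes for $|\xi|>16T$, and for every $e$ it satisfies
\begin{equation}\label{eq:J1}
\Av_\tau J_{\beta,\beta'}(\xi)\lesssim T^{d-2}\langle\xi\rangle^{-1}\langle\xi\cdot e\rangle^{1-\beta'}.
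\end{equation}
Moreover,
\begin{equation}\label{eq:J2}
\Av_e\Av_\tau J_{\beta,\beta}(\xi)\lesssim T^{d-2}\langle\xi\rangle^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=\eta_1e+\eta_\perp$ with $\eta_\perp\perp e$, and likewise for $\xi$. Put $r=|\eta_\perp|$ and $r'=|\xi_\perp-\eta_\perp|$. Then $\mu(\eta)$ and $\mu(\xi-\eta)$ are one plus the distances in $\R^2$ from $(\eta_1,\tau)$ to $(0,r)$ and to $(\xi_1,r')$. Integrating first in $(\eta_1,\tau)$ and using \eqref{eq:conv}, we obtain
\[
\Av_\tau J_{\beta,\beta'}(\xi)\lesssim\frac1T\int_{r,r'\le8T}(1+|\xi_1|+|r-r'|)^{-\beta'}d\eta_\perp.
\]
Let $v$ be the component of $\eta_\perp-\xi_\perp/2$ along $\xi_\perp$, or along any direction in $e^\perp$ if $\xi_\perp=0$. Since $r^2-r'^2=2|\xi_\perp|v$, we have $|r-r'|\ge|\xi_\perp||v|/(8T)$. The other $d-2$ coordinates contribute $O(T^{d-2})$, and
\[
\frac1T\int_{|v|\le8T}\Big(1+|\xi_1|+\frac{|\xi_\perp||v|}{8T}\Big)^{-\beta'}dv
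\lesssim\min\Big\{\langle\xi_1\rangle^{-\beta'},\frac{\langle\xi_1\rangle^{1-\beta'}}{|\xi_\perp|}\Big\}.
\]
This proves \eqref{eq:J1}. For $d\ge3$, a coordinate of a uniformly distributed unit vector has bounded density. Since $\beta-1>1$, it follows that $\Av_e\langle\xi\cdot e\rangle^{1-\beta}\lesssim\langle\xi\rangle^{-1}$, which gives \eqref{eq:J2}.
\end{proof}

We also recall two standard formulas. If $\sigma$ is the surface measure of $\Sigma$, then $\sigma*\sigma$ has the following density on $e^\perp$:
\begin{equation}\label{eq:sigma}
c_d\,\tau^{d-2}|\xi|^{-1}\big(1-|\xi|^2/4\tau^2\big)^{(d-4)/2},\qquad|\xi|<2\tau.
\end{equation}
In addition, for $F\ge0$,
\begin{equation}\label{eq:planes}
\Av_e\int_{e^\perp}F=c_d'\int_{\R^d}F(\xi)|\xi|^{-1}d\xi.
\end{equation}
Both constants are positive.

\section{The direct scattering problem}\label{sec:direct}

This section defines the near-field data and converts their equality into an orthogonality relation.

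\subsection{Well-posedness}

Let $\kappa_j=k^{1/n}e^{\ii j\pi/n}$ for $0\le j<n$. Let $G_j$ be the fundamental solution of $-\Delta-\kappa_j^2$ that is outgoing for $j=0$ and decaying for $j\ge1$. By partial fractions,
\[
G=\frac1{nk^2}\sum_{j=0}^{n-1}\kappa_j^2G_j
\]
is a fundamental solution of $L_0$. Up to sign, it is the Green function used in \cite{LLWY}. It is even, and by elliptic regularity $\mathcal Hg=G*g$ maps compactly supported elements of $H^{-n}$ continuously into $H^n_{\rm loc}$.

The outgoing solution of $(L_0+Q)u=0$ with incident field $u^{\rm i}$ is defined by the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u+\mathcal HQu=u^{\rm i}.
\end{equation}
By Lemma \ref{lm:product}, $\mathcal HQ$ is compact on $H^n(B_1)$. We say that $Q$ is \emph{regular at $k$} if $I+\mathcal HQ$ is injective on this space. Then \eqref{eq:LS} has a unique solution for each $u^{\rm i}\in H^n(B_1)$. The next result shows that this condition costs nothing for Gaussian potentials.

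\begin{theorem}\label{tm:direct}
Let $d\in\{2,3\}$, and let $\rho$ be a centered Gaussian random element of $H^{-n}$, supported in a fixed compact subset of $B_1$. For each $k>0$, the potential $\rho$ is almost surely regular at $k$.
\end{theorem}

\begin{proof}
Regard $H^{-n}$ as a real Hilbert space, and assume that $\rho$ is not identically zero. The support of its law is the closure of its Cameron--Martin space \cite{Bo}. Choose nonzero Cameron--Martin vectors $h_1,h_2,\dots$ that are dense in this support. By the Neumann series, there is $r_0>0$ such that all potentials with the given support and norm less than $r_0$ are regular. The balls $X_j=\{\|g-h_j\|_{H^{-n}}<r_0\}$ cover the support of the law.

A line parallel to $h_j$ through a point $g\in X_j$ contains the regular potential $g-h_j$. By the analytic Fredholm theorem, it contains only countably many potentials that are not regular. We can write $\rho=\rho'+Nh_j$, where $N$ is a nondegenerate real Gaussian variable independent of $\rho'$. By Fubini's theorem, the event that $\rho$ lies in $X_j$ and is not regular has probability zero. Summing over $j$ completes the proof.
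\end{proof}

\subsection{The integral identity}

Suppose that $Q$ is regular at $k$, and put $\mathcal T=Q(I+\mathcal HQ)^{-1}$. The field scattered from a point source at $y$ is
\begin{equation}\label{eq:data}
u^{\rm s}(x,y)=-\big\langle\mathcal TG(\cdot-y),G(\cdot-x)\big\rangle,\qquad|x|,|y|>1.
\end{equation}

\begin{lemma}\label{lm:identity}
Let $Q_1,Q_2$ satisfy Assumption \ref{as:rho} and be regular at $k$. Suppose that $u_1^{\rm s}=u_2^{\rm s}$ on $U\times U'$, where $U,U'\subset\R^d\setminus\overline{B_1}$ are nonempty open sets. Then
\begin{equation}\label{eq:orth}
\begin{gathered}
(Q_1-Q_2)(u_1,u_2)=0\quad\text{for all }u_1,u_2\in H^n(B_2)\text{ such that}\\
(L_0+Q_1)u_1=0\quad\text{and}\quad(L_0+Q_2^t)u_2=0\quad\text{in }B_2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function \eqref{eq:data} is annihilated by $L_0$ in each variable, so it is real analytic in each variable. Hence $u_1^{\rm s}(x,y)=u_2^{\rm s}(x,y)$ for all $|x|,|y|>1$. Take $\vartheta\in C_0^\infty(B_2)$ equal to one on $B_{3/2}$. If $L_0v=0$ in $B_2$, then $v=\mathcal HL_0(\vartheta v)$ in $B_1$, which is a superposition of point sources outside $B_{3/2}$. Therefore
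\[
\langle\mathcal T_1v_1,v_2\rangle=\langle\mathcal T_2v_1,v_2\rangle\quad\text{whenever }L_0v_1=L_0v_2=0\text{ in }B_2.
\]
We choose $v_1=u_1+\mathcal HQ_1u_1$ and $v_2=u_2+\mathcal HQ_2^tu_2$. The left-hand side equals $Q_1(u_1,u_2)+\langle Q_1u_1,\mathcal HQ_2^tu_2\rangle$. With $\tilde u=(I+\mathcal HQ_2)^{-1}v_1$, the right-hand side equals
\[
\langle Q_2\tilde u,v_2\rangle=\langle Q_2^tu_2,\tilde u+\mathcal HQ_2\tilde u\rangle
=Q_2(u_1,u_2)+\langle Q_2^tu_2,\mathcal HQ_1u_1\rangle.
\]
Since $\mathcal H$ is symmetric, subtraction gives \eqref{eq:orth}.
\end{proof}

\section{The inverse scattering problem}\label{sec:inverse}

We now show that \eqref{eq:orth} implies $Q_1=Q_2$. In subsections \ref{sec:families}--\ref{sec:plane}, we assume only Assumption \ref{as:rho} and \eqref{eq:orth}, and we allow $k=0$. We write
\[
w=\rho_1-\rho_2,\qquad V=A_1-A_2.
\]
These distributions have compact support, so $\widehat w$ and $\widehat V$ are smooth and polynomially bounded.

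\subsection{Families of exponentially growing solutions}\label{sec:families}

Let $d\ge3$, $e\in\mathbb S^{d-1}$ and $\tau\in[T,2T]$. The operator $e^{-\tau e\cdot x}(-\Delta)e^{\tau e\cdot x}$ has the symbol
\[
p(\xi)=|\xi|^2-\tau^2-2\ii\tau\xi_1=(|\xi_\perp|+\tau+\ii\xi_1)(|\xi_\perp|-\tau-\ii\xi_1),
\]
where $\xi=\xi_1e+\xi_\perp$. In particular, $|p(\xi)|\approx(\tau+|\xi|)\dist(\xi,\Sigma)$. Set
\[
\nu=\min\{\mu^{3/4},\tau^{1/2}\}\ \text{ in case (I)},\qquad\nu=1\ \text{ in case (II)}.
\]
Let $Y$ and $Z$ be the spaces $H^n$ and $H^{-n}$ with the norms
\[
\|u\|_Y=\|\nu^{-1}\mu^n\widehat u\|_{L^2},\qquad\|F\|_Z=\|\nu^{-1}(\tau+|\xi|)^{-n}\widehat F\|_{L^2}.
\]
The weights $\mu$, $\nu$ and $\tau+|\xi|$ are even in $\xi$ and do not change when $e$ is replaced by $-e$. Under a translation by $\theta$, each changes by a factor of at most $\langle\theta\rangle$.

For $\ell\in\{1,x_1,\dots,x_d\}$ and $g\in L^2(\Sigma)$, define
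\[
\mathcal E_\ell g(x)=\ell(x)\chi(x)\int_\Sigma e^{\ii x\cdot\eta}g(\eta)d\sigma(\eta).
\]
In $B_2$, the function $e^{\pm\tau e\cdot x}\mathcal E_\ell g$ is $\ell$ times a harmonic function, so it is annihilated by $\Delta^n$.

\begin{lemma}\label{lm:R}
The operators $\mathcal E_\ell:L^2(\Sigma)\to Y$ satisfy $\|\mathcal E_\ell\|\lesssim1$ and $\|\mathcal E_\ell\|_\HS^2\lesssim T^{d-2}$. There is an operator $R_e:Z\to Y$ with $\|R_e\|\lesssim1$ and $p(D)^nR_eF=F$ in $B_2$.
\end{lemma}

\begin{proof}
For $\eta\in\Sigma$ and any $N$, we have $\mu(\xi)^n|\widehat{\ell\chi}(\xi-\eta)|\lesssim\langle\xi-\eta\rangle^{-N}$. The bounds for $\mathcal E_\ell$ follow from Schur's test and from $\sigma(\Sigma)\approx T^{d-2}$.

Choose orthonormal coordinates whose first vector is $e$, and let $\Gamma=\mathbb Z^d+e/2$. Put
\[
R_eF=(2\pi)^{-d}\chi\sum_{\gamma\in\Gamma}p(\gamma)^{-n}\widehat{\chi F}(\gamma)e^{\ii\gamma\cdot x}.
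\]
Fourier expansion on $(-\pi,\pi)^d$ shows that $p(D)^nR_eF=F$ in $B_2$. Points of $\Gamma$ have distance at least $1/2$ from $\Sigma$, so $|p(\gamma)|\approx(\tau+|\gamma|)\mu(\gamma)$. The rapid decay of $\widehat\chi$ then gives
\[
|\widehat{R_eF}(\xi)|\lesssim(\tau+|\xi|)^{-n}\mu(\xi)^{-n}\int\langle\xi-\eta\rangle^{-N}|\widehat F(\eta)|d\eta,
\]
and Young's inequality completes the proof.
\end{proof}

The conjugated perturbations are
\[
Q_j^\tau(u,v)=Q_j(e^{\tau e\cdot x}u,e^{-\tau e\cdot x}v)=Q_j(u,v)+2\tau\langle A_j\cdot e,uv\rangle.
\]
On $Y$, we define two operators and a bilinear form by
\[
K_1=R_e(Q_1^\tau-k^2\chi),\qquad K_2=R_{-e}\big((Q_2^\tau)^t-k^2\chi\big),\qquad\mathcal D=Q_1^\tau-Q_2^\tau.
\]
Suppose that $\|K_1\|,\|K_2\|\le1/2$, and write $(I+K_j)^{-1}=I-\Psi_j$, so that $\Psi_j=(I+K_j)^{-1}K_j$. For all $g,g'\in L^2(\Sigma)$, the functions
\[
u_1=e^{\tau e\cdot x}(I-\Psi_1)\mathcal E_\ell g,\qquad u_2=e^{-\tau e\cdot x}(I-\Psi_2)\mathcal E_1g'
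\]
solve the two equations in \eqref{eq:orth}. Hence the leading term $W_\ell(g,g'):=\mathcal D(\mathcal E_\ell g,\mathcal E_1g')$ satisfies
\begin{equation}\label{eq:W}
W_\ell(g,g')=\mathcal D(\Psi_1\mathcal E_\ell g,\mathcal E_1g')+\mathcal D\big((I-\Psi_1)\mathcal E_\ell g,\Psi_2\mathcal E_1g'\big).
\end{equation}
The kernel of $\mathcal D$ on the Fourier side is
\begin{equation}\label{eq:kernel}
\mathcal D(e^{\ii\eta\cdot x},e^{\ii\eta'\cdot x})=\widehat w(\xi)+\widehat V(\xi)\cdot\big(2\tau e+\ii(\eta-\eta')\big),\qquad\xi=-\eta-\eta'.
\end{equation}
The kernel of $W_\ell$ on $\Sigma\times\Sigma$ is given by the same formula, with $(w,V)$ replaced by $(w_\ell,V_\ell)=(\ell w+V\cdot\nabla\ell,\ \ell V)$.

We measure the difference of the coefficients by
\begin{equation}\label{eq:alpha}
\alpha(T)^2=\int_{|\xi|\le T}\frac{b_T(\xi)^2}{\langle\xi\rangle^2}d\xi,\qquad
b_T=|\widehat w|+\frac T{\langle\xi\rangle}\big(|\xi\wedge\widehat V|+|\widehat V|\big).
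\end{equation}
The function $\alpha$ is nondecreasing and has at most polynomial growth.

\subsection{Analysis of the three-dimensional case}

In this subsection, $d=3$ and case (I) holds. Thus $V=0$, $b_T=|\widehat w|$, and only $W=W_1$ is needed.

\begin{lemma}\label{lm:3d}
There are numbers $\epsilon_T\to0$ with the following property. For every $e$, the inequality $\|K_1\|_\HS+\|K_2\|_\HS\le\epsilon_T$ holds on a set of $\tau\in[T,2T]$ of measure at least $T/2$. Moreover,
\begin{equation}\label{eq:D3}
\Av_e\Av_\tau\|\mathcal D\|_\HS^2\lesssim T\alpha(16T)^2+T^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=(\tau+|\xi|)^{-2n}$, $P=\nu^2\mu^{-2n}$, $P'=\nu^{-2}\Lambda$, and $q_j=\rho_j-k^2\chi$. Computing the Hilbert--Schmidt norms from the kernels and using Lemma \ref{lm:R}, we get
\begin{equation}\label{eq:HS}
\|K_j\|_\HS^2\lesssim\int|\widehat q_j|^2\,(P*P'),\qquad\|\mathcal D\|_\HS^2\approx\int|\widehat w|^2\,(P*P).
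\end{equation}
Let the subscripts $\flat$ and $\sharp$ denote restriction to $|\xi|\le4\tau$ and to $|\xi|>4\tau$. Since $n\ge2$,
\[
P_\flat\le\mu^{-5/2},\quad P'_\flat\le\tau^{-2n}(\mu^{-3/2}+\tau^{-1}),\quad
P_\sharp\lesssim\tau\Lambda,\quad P'_\sharp\lesssim\tau^{-1}\Lambda.
\]
Integration in cylindrical coordinates gives $\int P_\flat\lesssim\tau$ and $\int P'_\flat\lesssim\tau^{2-2n}$. If $f\ge0$ is supported in $|\xi|\le4\tau$, then $\Lambda*f\lesssim\Lambda\int f$. Also, $\Lambda*\Lambda\lesssim\tau^{3-2n}\Lambda$ by \eqref{eq:conv} and scaling. It follows that
\[
P*P'\lesssim\tau^{-2n}J_{5/2,3/2}+\Lambda,\qquad P*P\lesssim J_{5/2,5/2}+\tau^2\Lambda.
\]
The second inequality, together with \eqref{eq:J2} and $w\in H^{-n}$, proves \eqref{eq:D3}. The first inequality and \eqref{eq:J1} give, for every $e$,
\[
\Av_\tau\int|\widehat q_j|^2\,(P*P')\lesssim\int|\widehat q_j(\xi)|^2\langle\xi\rangle^{-1}(T+|\xi|)^{1-2n}d\xi.
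\]
The right-hand side is independent of $e$. Since $q_j\in H^{-n}$, it tends to zero by dominated convergence. Chebyshev's inequality now gives the first assertion.
\end{proof}

\begin{theorem}\label{tm:3d}
In case (I) with $d=3$, the relation \eqref{eq:orth} implies $w=0$.
\end{theorem}

\begin{proof}
We begin with two lower bounds for $\|W\|_\tr$ that hold for every $e$ and every $\tau\in[T,2T]$. The kernel of $W$ is $\widehat w(-\eta-\eta')$, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:low1}
\|W\|_\tr^2\ge\|W\|_\HS^2\gtrsim T\int_{\xi\in e^\perp,\ |\xi|\le T}|\widehat w(\xi)|^2|\xi|^{-1}d\xi.
\end{equation}
Next, let $0\le\lambda\le T$. There is a rotation $O$ of the circle $\Sigma$ such that $|\eta+O\eta|=\lambda$ for all $\eta\in\Sigma$. Compose $W$ with this rotation and with multiplication by a smooth function $\varphi$ satisfying $|\varphi|\le1$. The resulting operator has a smooth kernel, and its trace is $\int_\Sigma\varphi(\eta)\widehat w(-\eta-O\eta)d\sigma(\eta)$. Taking the supremum over $\varphi$, we obtain
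\begin{equation}\label{eq:low2}
\|W\|_\tr\ge T\int_{\mathbb S^2\cap e^\perp}|\widehat w(\lambda\omega)|d\omega.
\end{equation}

Now let $T$ be large, and let $\tau$ belong to the set given by Lemma \ref{lm:3d}. Each term on the right of \eqref{eq:W} contains two Hilbert--Schmidt factors, namely $\mathcal D$ and one of the $\Psi_j$. Hence
\[
\|W\|_\tr\lesssim\epsilon_T\|\mathcal D\|_\HS.
\]
The lower bounds in \eqref{eq:low1} and \eqref{eq:low2} do not depend on $\tau$. We may therefore average over this set of $\tau$, which has measure at least $T/2$, and then over $e$. By \eqref{eq:planes}, \eqref{eq:D3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key3}
T\alpha(T)^2+T^2\Big(\int_{\mathbb S^2}|\widehat w(\lambda\omega)|d\omega\Big)^2
\lesssim\epsilon_T^2\big(T\alpha(16T)^2+T^2\big).
\end{equation}
Keeping only the first term on the left, we deduce from Lemma \ref{lm:iterate} that $\alpha(T)=o(T^{1/2})$. The right-hand side of \eqref{eq:key3} is therefore $o(T^2)$. Keeping the second term and letting $T\to\infty$ with $\lambda$ fixed, we conclude that $\widehat w$ vanishes on the sphere of radius $\lambda$. Since $\lambda$ is arbitrary, $w=0$.
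\end{proof}

\subsection{Analysis of first order perturbations}

In case (II), the operators $K_j$ are small for every choice of the weight, and the Hilbert--Schmidt norm suffices.

\begin{theorem}\label{tm:first}
In case (II), the relation \eqref{eq:orth} implies $w=0$ and $V=0$.
\end{theorem}

\begin{proof}
We first bound $W_\ell$ from above. Write $\|u\|_{r,\tau}=\|(\tau+|\xi|)^r\widehat u\|_{L^2}$. Since $\tau+|\xi|\le2\tau\mu$, we have $\|u\|_{t,\tau}\lesssim\tau^t\|u\|_Y$. Lemma \ref{lm:product} gives
\begin{equation}\label{eq:small}
|Q_j^\tau(u,v)|\lesssim\|u\|_{t,\tau}\|v\|_{L^2}+\|u\|_{L^2}\|v\|_{t,\tau}\lesssim T^{-\delta}\|u\|_Y\|v\|_{n,\tau}.
\end{equation}
The same bound holds for the transposed forms and for $k^2\chi$. By duality and Lemma \ref{lm:R}, we have $\|K_j\|\lesssim T^{-\delta}$. Thus \eqref{eq:W} holds for all $e$ and $\tau$ when $T$ is large.

Let $\Pi$ be the projection onto the frequencies $|\xi|\le4\tau$, and put $\mathcal D_\flat(u,v)=\mathcal D(\Pi u,\Pi v)$. If $\Pi v=0$, then $\|v\|_{n,\tau}\lesssim\|v\|_Y$. So \eqref{eq:small} implies that $\|\mathcal D-\mathcal D_\flat\|\lesssim1$. In \eqref{eq:W}, we put the Hilbert--Schmidt norm on $\mathcal D_\flat$ in the terms containing it, and on $\mathcal E_1$ in the terms containing $\mathcal D-\mathcal D_\flat$. This yields
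\begin{equation}\label{eq:upper0}
\|W_\ell\|_\HS^2\lesssim T^{-2\delta}\big(\|\mathcal D_\flat\|_\HS^2+T^{d-2}\big).
\end{equation}

Let $|\eta|,|\eta'|\le4\tau$, $\xi=-\eta-\eta'$, and $\zeta=2\tau e+\ii(\eta-\eta')$. Then $|\zeta|\lesssim T$ and
\[
|\xi\cdot\zeta|=\big|2\tau e\cdot(\eta+\eta')+\ii(|\eta|^2-|\eta'|^2)\big|\lesssim T\mu(\eta)\mu(\eta').
\]
For $|\xi|\ge1$, we split $\widehat V(\xi)$ into its components parallel and orthogonal to $\xi$, and find that the kernel \eqref{eq:kernel} is $O(b_T(\xi)\mu(\eta)\mu(\eta'))$. For $|\xi|\le1$, this bound is immediate. In the present region, $\mu^{2-2n}\le\mu^{-2}\lesssim T^{\delta/2}\mu^{-\beta}$ with $\beta=2+\delta/2$. Hence
\[
\|\mathcal D_\flat\|_\HS^2\lesssim T^\delta\int b_T^2J_{\beta,\beta}.
\]
Combining this with \eqref{eq:J2} and \eqref{eq:upper0}, we obtain
\begin{equation}\label{eq:upper}
\Av_e\Av_\tau\|W_\ell\|_\HS^2\lesssim T^{d-2-\delta}\big(\alpha(16T)^2+1\big).
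\end{equation}

We turn to the lower bound. Fix $\tau$, and consider the measure $de\,d\sigma(\eta)\,d\sigma(\eta')$. By \eqref{eq:sigma} and \eqref{eq:planes}, its image under $\xi=-\eta-\eta'$ has density $\gtrsim T^{d-2}|\xi|^{-2}$ on $|\xi|\le T$. For such $\xi\ne0$, we have $\eta-\eta'=(4\tau^2-|\xi|^2)^{1/2}\omega$, where $(e,\omega)$ is an orthonormal pair in $\xi^\perp$. The measure is invariant under the orthogonal group, so this pair is uniformly distributed when $\xi$ is given. In particular, its distribution is unchanged by $e\mapsto-e$ and by $\omega\mapsto-\omega$. The three terms of the kernel
\[
\widehat w_\ell(\xi)+2\tau\widehat V_\ell(\xi)\cdot e+\ii(4\tau^2-|\xi|^2)^{1/2}\widehat V_\ell(\xi)\cdot\omega
\]
are therefore orthogonal. The mean of $|\widehat V_\ell\cdot e|^2$ is a positive multiple of $|\xi\wedge\widehat V_\ell|^2/|\xi|^2$. It follows that
\begin{equation}\label{eq:lower}
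\Av_e\|W_\ell\|_\HS^2\gtrsim T^{d-2}\int_{|\xi|\le T}\Big(\frac{|\widehat w_\ell|^2}{\langle\xi\rangle^2}+T^2\frac{|\xi\wedge\widehat V_\ell|^2}{\langle\xi\rangle^4}\Big)d\xi.
\end{equation}

With $\ell=1$, this controls the terms $|\widehat w|$ and $|\xi\wedge\widehat V|$ in \eqref{eq:alpha}. To control $|\widehat V|$, let $\mathbf e_j$ be the coordinate vectors. Since $\widehat{x_jV}=\ii\partial_j\widehat V$,
\[
\mathbf e_j\wedge\widehat V=\partial_j(\xi\wedge\widehat V)+\ii\,\xi\wedge\widehat{x_jV},\qquad\sum_j|\mathbf e_j\wedge\widehat V|^2\approx|\widehat V|^2.
\]
The last term of the identity is controlled by \eqref{eq:lower} with $\ell=x_j$. The function $\xi\wedge\widehat V$ is the Fourier transform of a distribution supported in $B_1$. It is thus polynomially bounded, and its derivative is its convolution with a fixed Schwartz function. Consequently,
\[
\int_{|\xi|\le T/2}\frac{|\partial_j(\xi\wedge\widehat V)|^2}{\langle\xi\rangle^4}d\xi
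\lesssim\int_{|\xi|\le T}\frac{|\xi\wedge\widehat V|^2}{\langle\xi\rangle^4}d\xi+T^{-3}.
\]
Summing \eqref{eq:lower} over $\ell$ and using \eqref{eq:upper}, we arrive at
\[
\alpha(T/2)^2\lesssim T^{-\delta}\big(\alpha(16T)^2+1\big).
\]
Lemma \ref{lm:iterate} with $\gamma=0$ shows that $\alpha(T)\to0$. Since $\alpha$ is nondecreasing, it vanishes identically.
\end{proof}

\subsection{Analysis of the two-dimensional case}\label{sec:plane}

Let $d=2$ and $z=x_1+\ii x_2$, so that $\Delta=4\partial\bar\partial$. In $B_2$, equation \eqref{eq:model} reads
\begin{equation}\label{eq:plane}
\partial^n\bar\partial^nu=qu,\qquad q=-(-4)^{-n}(\rho-k^2\chi)\in H^{-n}.
\end{equation}
Define
\[
E(x)=\chi(x/6)\frac{z^{n-1}}{\pi(n-1)!\,\bar z},\qquad Sg=E*g,\qquad\bar Sg=\overline E*g.
\]
The distribution $\partial^nE$ is the sum of the Dirac mass and a test function that vanishes in $B_{12}$. Hence $|\widehat E(\xi)|\lesssim\langle\xi\rangle^{-n}$, and $S,\bar S$ map $H^r$ to $H^{r+n}$ for every $r$. If $g$ is supported in $\overline{B_6}$, then $\partial^nSg=\bar\partial^n\bar Sg=g$ in $B_6$.

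Let $\Phi$ be an entire function and $\phi=2\operatorname{Im}\Phi$. We consider the operators
\[
Kf=S\big(\chi e^{\ii\phi}\bar S(qf)\big),\qquad K'h=\bar S\big(\chi e^{-\ii\phi}S(qh)\big).
\]
They are bounded on $H^n$ uniformly in $\Phi$, since the oscillating factors act only on $L^2$. We use two families of phases:
\begin{itemize}
\item[(a)] $\Phi$ is linear, $\phi(x)=-\xi\cdot x$, and $|\xi|\to\infty$;
\item[(b)] $\Phi=\tau(z-y)^2$ with $y\in B_2\subset\mathbb C$, and $\tau\to\infty$.
\end{itemize}
In (b), we have $\phi(x)=\phi_\tau(x-y)$ with $\phi_\tau(x)=4\tau x_1x_2$, and
\begin{equation}\label{eq:chirp}
\Gamma_\tau:=\frac{2\tau}\pi e^{\ii\phi_\tau},\qquad\widehat\Gamma_\tau(\xi)=e^{-\ii\xi_1\xi_2/(4\tau)}.
\end{equation}

\begin{lemma}\label{lm:system}
Let $g\in H^{-n}$. Along either family, and uniformly in $y$,
\begin{equation}\label{eq:weak}
\|gK\|_{H^n\to H^{-n}}+\|K\|_{H^n\to L^\infty}+\|K'K\|_{H^n\to H^n}\to0.
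\end{equation}
The same holds with $K$ and $K'$ interchanged, and with $\Phi$ replaced by $-\Phi$. In particular, for large $|\xi|$ or $\tau$ and any $f^0,h^0\in H^n$, the system
\begin{equation}\label{eq:system}
f=f^0+K'h,\qquad h=h^0+Kf
\end{equation}
has a unique solution in $H^n\times H^n$. If $\Delta^n(e^\Phi f^0+e^{\bar\Phi}h^0)=0$ in $B_2$, then $u=e^\Phi f+e^{\bar\Phi}h$ solves \eqref{eq:plane} in $B_2$.
\end{lemma}

\begin{proof}
For $\psi\in L^1$, we have $\int e^{\pm\ii\phi}\psi\to0$. In (a), this is the Riemann--Lebesgue lemma. In (b), the integral is $O(\tau^{-1}\|\widehat\psi\|_{L^1})$ for Schwartz functions by \eqref{eq:chirp}, and the general case follows by density, uniformly in $y$. Thus multiplication by $e^{\pm\ii\phi}$ tends to zero in the weak operator topology of $L^2$. When placed between two fixed compact operators, it tends to zero in norm.

The operators $\bar Sq:H^n\to L^2$ and $gS\chi:L^2\to H^{-n}$ are compact by Lemma \ref{lm:product}, and $S\chi:L^2\to L^\infty$ is compact because $n\ge2$. This proves the first two limits in \eqref{eq:weak}. The third follows from the first with $g=q$. The system is then solved by $f=(I-K'K)^{-1}(f^0+K'h^0)$ and $h=h^0+Kf$.

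Finally, $\partial$ commutes with $e^{\bar\Phi}$, $\bar\partial$ commutes with $e^\Phi$, and $e^{\bar\Phi}e^{\ii\phi}=e^\Phi$. Hence, in $B_2$,
\[
\bar\partial^n\partial^n(e^{\bar\Phi}Kf)=\bar\partial^n\big(e^\Phi\bar S(qf)\big)=e^\Phi qf.
\]
In the same way, $\partial^n\bar\partial^n(e^\Phi K'h)=e^{\bar\Phi}qh$. Adding the two identities gives \eqref{eq:plane}.
\end{proof}

Let $q_1,q_2$ correspond to $\rho_1,\rho_2$ as in \eqref{eq:plane}. For $q_2$, we always use the phase $-\Phi$ and the data $(f^0,h^0)=(0,\chi)$. By Lemma \ref{lm:system}, the solution $u_2=e^{-\Phi}f_2+e^{-\bar\Phi}h_2$ satisfies
\begin{equation}\label{eq:u2}
\|f_2\|_{H^n}\lesssim1,\qquad\|h_2-\chi\|_{H^n}+\|f_2\|_{L^\infty}+\|wf_2\|_{H^{-n}}\to0.
\end{equation}
If $u_1=e^\Phi f_1+e^{\bar\Phi}h_1$ is a solution for $q_1$, then \eqref{eq:orth} becomes
\begin{equation}\label{eq:four}
\langle w,f_1f_2+h_1h_2\rangle+\langle we^{\ii\phi},f_1h_2\rangle+\langle we^{-\ii\phi},h_1f_2\rangle=0.
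\end{equation}
For $g\in H^{-n}$, put $N_g(\eta)=\|ge^{\ii\eta\cdot x}\|_{H^{-n}}$. In general, $N_g$ may grow almost as fast as $|\eta|^n$. The linear phases show that this does not happen for $w$.

\begin{lemma}\label{lm:N}
The function $N_w$ is bounded and tends to zero at infinity.
\end{lemma}

\begin{proof}
Let $M(T)=\sup_{|\xi|\le T}|\widehat w(\xi)|$, so that $M(T)\lesssim\langle T\rangle^n$. We have
\begin{equation}\label{eq:N}
N_w(\eta)^2\lesssim\int_{|\theta|\le2|\eta|}\frac{|\widehat w(\theta)|^2}{\langle\theta+\eta\rangle^{2n}}d\theta+\int_{|\theta|>2|\eta|}\frac{|\widehat w(\theta)|^2}{\langle\theta\rangle^{2n}}d\theta,
\end{equation}
and hence $N_w(\eta)\lesssim M(2|\eta|)+1$.

Use the family (a), and construct $u_1$ from the data $(\chi,0)$. As in \eqref{eq:u2},
\[
\|h_1\|_{H^n}\lesssim1,\qquad\|f_1-\chi\|_{H^n}+\|h_1\|_{L^\infty}+\|wh_1\|_{H^{-n}}\to0.
\]
The first pairing in \eqref{eq:four} therefore tends to zero. The product estimate $\|fh\|_{H^n}\lesssim\|f\|_{L^\infty}\|h\|_{H^n}+\|f\|_{H^n}\|h\|_{L^\infty}$ shows that $f_1h_2\to\chi^2$ and $h_1f_2\to0$ in $H^n$. Since $\langle we^{\ii\phi},\chi^2\rangle=\widehat w(\xi)$, we obtain
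\begin{equation}\label{eq:key2}
|\widehat w(\xi)|\le\epsilon(\xi)\big(M(2|\xi|)+1\big),\qquad\epsilon(\xi)\to0\ \text{ as }|\xi|\to\infty.
\end{equation}
It follows that $M(T)\le C+2^{-n-1}M(2T)$ for all $T>0$. Iterating this inequality and using $M(T)\lesssim\langle T\rangle^n$, we find that $M$ is bounded. By \eqref{eq:key2} again, $\widehat w$ tends to zero at infinity. Since $\langle\cdot\rangle^{-2n}$ is integrable and $w\in H^{-n}$, both terms in \eqref{eq:N} are bounded and tend to zero.
\end{proof}

For the quadratic phases, we choose $u_1$ so that $h_1$ approximates the fundamental solution $E(\cdot-y)$. The leading term of \eqref{eq:four} then involves $Sw$, which belongs to $L^2$.

\begin{theorem}\label{tm:2d}
In case (I) with $d=2$, the relation \eqref{eq:orth} implies $w=0$.
\end{theorem}

\begin{proof}
Let $\chi_1=\chi(\cdot/2)$ and $H_\tau=S(\chi_1\Gamma_\tau)$. These functions are smooth and supported in a fixed ball. By \eqref{eq:chirp}, the function $\widehat{\chi_1\Gamma_\tau}=(2\pi)^{-2}\widehat\chi_1*\widehat\Gamma_\tau$ is uniformly bounded and tends to one pointwise. Hence
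\begin{equation}\label{eq:H}
|\widehat H_\tau(\xi)|\lesssim\langle\xi\rangle^{-n},\qquad\widehat H_\tau(\xi)\to\widehat E(\xi),\qquad H_\tau\to E\ \text{ in }L^2.
\end{equation}
Use the family (b), and put $h^0=H_\tau(\cdot-y)$. In $B_2$, the function $\partial^n(e^{\bar\Phi}h^0)=(2\tau/\pi)e^\Phi$ is holomorphic. So we may construct $u_1$ from the data $(0,h^0)$. With $K$ denoting the operator for $q_1$, we have
\[
\|f_1\|_{H^n}\lesssim\|q_1h^0\|_{H^{-n}},\qquad h_1=h^0+Kf_1.
\]
We insert this into \eqref{eq:four}, and use \eqref{eq:weak}, \eqref{eq:u2} and the algebra property of $H^n$. With all norms taken in $H^{-n}$, the result is
\begin{multline}\label{eq:last}
|\langle w,h^0\rangle|\lesssim o(1)\big(\|wh^0\|+\|q_1h^0\|\big)\\
+\big(\|we^{\ii\phi}\|+\|we^{-\ii\phi}\|\big)\|q_1h^0\|+\|we^{-\ii\phi}h^0\|,
\end{multline}
where $o(1)$ is uniform in $y\in B_2$.

We now integrate in $y$. For $g\in H^{-n}$ and $F\in C_0^\infty(\R^2)$, Plancherel's theorem in $y$ gives
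\begin{equation}\label{eq:translate}
\int_{\R^2}\|gF(\cdot-y)\|_{H^{-n}}^2dy=(2\pi)^{-2}\int_{\R^2}|\widehat F(\eta)|^2N_g(\eta)^2d\eta.
\end{equation}
For $F=H_\tau$, the right-hand side is $O(\|g\|_{H^{-n}}^2)$ by \eqref{eq:H} and \eqref{eq:conv}. Thus $\|wh^0\|$ and $\|q_1h^0\|$ are bounded in $L^2(dy)$.

Next, let $F$ be one of $\chi_1e^{\ii\phi_\tau}$, $\chi_1e^{-\ii\phi_\tau}$ and $e^{-\ii\phi_\tau}H_\tau$. These functions are bounded in $L^2$ and supported in a fixed ball. They tend weakly to zero, where for the last one we use \eqref{eq:H}. Hence $\widehat F$ is bounded in $L^2$ and in $L^\infty$, and tends to zero pointwise. By Lemma \ref{lm:N}, the right-hand side of \eqref{eq:translate} with $g=w$ tends to zero. Therefore $\|we^{\pm\ii\phi}\|$ and $\|we^{-\ii\phi}h^0\|$ tend to zero in $L^2(B_2,dy)$.

It follows from \eqref{eq:last} that $\langle w,H_\tau(\cdot-y)\rangle\to0$ in $L^1(B_2,dy)$. On the other hand, \eqref{eq:H}, dominated convergence and $E(-x)=(-1)^nE(x)$ show that this function converges in $L^2$ to $(-1)^nSw$. Thus $Sw=0$ in $B_2$, and applying $\partial^n$ gives $w=0$.
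\end{proof}

\subsection{Uniqueness of the inverse problem}

We can now state the main theorem.

\begin{theorem}\label{tm:main}
Let $n\ge2$ and $k>0$, and let $U,U'\subset\R^d\setminus\overline{B_1}$ be nonempty open sets. Let $Q_1,Q_2$ be given by \eqref{eq:Q}, with complex-valued coefficients compactly supported in $B_1$, and suppose that either
\begin{itemize}
\item[(I)] $d\in\{2,3\}$, $A_1=A_2=0$, and $\rho_1,\rho_2\in H^{-n}$; or
\item[(II)] $d\ge3$, $A_1,A_2\in C^{1-s}$, and $\rho_1,\rho_2\in C^{-s}$ for some $s<n$.
\end{itemize}
If $Q_1,Q_2$ are regular at $k$ and $u_1^{\rm s}=u_2^{\rm s}$ on $U\times U'$, then $\rho_1=\rho_2$ and $A_1=A_2$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lm:identity} with Theorems \ref{tm:3d}, \ref{tm:first} and \ref{tm:2d}.
\end{proof}

The same conclusion holds for boundary measurements, with no assumption of well-posedness. Let $\Omega$ be a Lipschitz domain with $\overline\Omega\subset B_1$, and suppose that the coefficients are supported in $\overline\Omega$. An $H^n$ function that vanishes in $\Omega$ is a limit of test functions supported outside $\overline\Omega$, so $Q_j$ defines a bounded form on $H^n(\Omega)$. Fix a bounded form $\mathcal B_0$ on $H^n(\Omega)$ such that $\mathcal B_0(u,v)=\langle L_0u,v\rangle$ for $v\in C_0^\infty(\Omega)$ and $\mathcal B_0(u,v)=\langle L_0v,u\rangle$ for $u\in C_0^\infty(\Omega)$. Put $\mathcal B_j=\mathcal B_0+Q_j$. The \emph{Cauchy data} of a solution $u\in H^n(\Omega)$ of $(L_0+Q_j)u=0$ consist of its class modulo $H_0^n(\Omega)$ and the functional $\mathcal B_j(u,\cdot)$.

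\begin{corollary}\label{cor:boundary}
Let $k\ge0$, and let $Q_1,Q_2$ satisfy (I) or (II), with coefficients supported in $\overline\Omega$. If the two equations have the same set of Cauchy data, then $Q_1=Q_2$. In particular, for $d\ge3$, uniqueness holds for $\rho_j\in W^{-s,p}$ and $A_j\in W^{1-s,p}$ whenever $1<p<\infty$ and $s+d/p<n$.
\end{corollary}

\begin{proof}
Let $u_1,u_2$ solve the equations in \eqref{eq:orth}. Choose a solution $\tilde u$ of $(L_0+Q_2)\tilde u=0$ in $\Omega$ with the same Cauchy data as $u_1$. Since $\mathcal B_2(\cdot,u_2)$ vanishes on $H_0^n(\Omega)$,
\[
\mathcal B_1(u_1,u_2)=\mathcal B_2(\tilde u,u_2)=\mathcal B_2(u_1,u_2).
\]
This is \eqref{eq:orth}, so Theorems \ref{tm:3d}, \ref{tm:first} and \ref{tm:2d} apply. The last statement follows from the embedding $W^{r,p}\subset C^{r-d/p}$.
\end{proof}

Finally, we return to random potentials. As in \cite{LLWY}, let $\rho$ have independent centered Gaussian real and imaginary parts, supported in a fixed compact subset of $B_1$. Their covariance operators are classical pseudo-differential operators with principal symbols $a_1(x)|\xi|^{-m_1}$ and $a_2(x)|\xi|^{-m_2}$. With $m=\min\{m_1,m_2\}$, the strengths $a_\rho^c$ and $a_\rho^r$ are the coefficients of $|\xi|^{-m}$ in the symbols of the covariance and relation operators of $\rho$.

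\begin{corollary}\label{cor:random}
Let $d\in\{2,3\}$, $n\ge2$ and $m_1,m_2\in(d-2n,d]$. Fix any $k>0$, and let $U,U'$ be as in Theorem \ref{tm:main}. Almost surely, $\rho$ is regular at $k$, and $u^{\rm s}|_{U\times U'}$ determines the realization $\rho$ among all potentials of class (I) that are regular at $k$. Given $m$, these data also determine $a_\rho^c$ and $a_\rho^r$ almost surely.
\end{corollary}

\begin{proof}
By \cite[Lemma 2.1]{LLWY}, we have $\rho\in H^{(m-d)/2-\epsilon}$ almost surely for every $\epsilon>0$. Since $m>d-2n$, it follows that $\rho\in H^{-n}$. The first assertion is then a consequence of Theorems \ref{tm:direct} and \ref{tm:main}.

For $m_1,m_2\in(d-2n+1,d]$, \cite[Theorem 4.1]{LLWY} expresses each value of $\widehat{a_\rho^c}$ and $\widehat{a_\rho^r}$ as an almost sure limit of explicit quadratic averages of $\widehat\rho$. That theorem concerns only the first Born term, which is a known multiple of $\widehat\rho$. We may therefore apply it to the recovered realization with $n+1$ in place of $n$, which covers the present range. A countable dense set of values determines both strengths.
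\end{proof}

\begin{remark}
For $d=3$, condition \eqref{eq:BG} covers the realizations with $m>1-n$, while Corollary \ref{cor:random} requires $m>3-2n$. These ranges agree for $n=2$ and differ for all $n\ge3$. Theorem \ref{tm:main} goes beyond \cite{BG} for $n=2$ as well: with $d=3$ and $p=2$, condition \eqref{eq:BG} requires $s<1/2$, whereas case (I) allows $s=2$.
\end{remark}

\section{Conclusion}\label{sec:con}

In two and three dimensions, near-field data at one wavenumber determine every compactly supported potential for which the polyharmonic wave equation has a bounded energy form. In all dimensions $d\ge3$, uniqueness holds for first order perturbations down to the smoothness threshold conjectured by Brown and Gauthier. The proofs rely on absorbing the error in the integral identity into its leading term, which removes the need for an a priori decay estimate.

Three questions remain open. The class $H^{-n}$ is maximal in the sense of Remark \ref{rk:optimal}, but we do not claim that uniqueness fails for rougher potentials, such as random fields with $m\le d-2n$, when the equation is given a meaning by renormalization. For $d\ge4$, our results do not cover all potentials that are compact from $H^n$ to $H^{-n}$. Finally, the far-field pattern involves only the propagating part $G_0$ of the Green function at the source and the receiver, so Lemma \ref{lm:identity} does not apply to it. We do not know whether far-field patterns at a single wavenumber determine the potential when $n\ge2$.

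\end{document}
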